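\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmletter}{Main Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title[Stabilization of the $k$-th Tjurina numbers]{On the stabilization of the $k$-th Tjurina numbers of weighted homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tjurina Number, Weighted Homogeneous Singularity, Hilbert Function, Mayr--Meyer Ideal}
\subjclass[2020]{Primary 14B05 Secondary 32S05, 13D40}

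\begin{abstract}
Let $f$ define an isolated hypersurface singularity in $n$ variables, with $k$-th Milnor and Tjurina numbers $\mu_k$ and $\tau_k$. We ask how far the Milnor--Orlik formula extends from $k=0$ to all $k$. If the projectivized tangent cone has only isolated singularities, we obtain a closed formula for every $\mu_k$, and the formula characterizes this case. For weighted homogeneous $f$ it gives every $\tau_k$ in terms of the weights.

Our principal result is that the general case is as complicated as the Hilbert function of an arbitrary polynomial ideal. For $n$ large and $\delta\geqslant12$, there are two weighted homogeneous singularities with the weights of $x^3+z_1^{3\delta}+\cdots+z_{n-1}^{3\delta}$ whose $k$-th Tjurina numbers eventually differ by a constant of size at least $\delta^{2^{cn}}$, where $c>0$ is absolute. For one of them, $\tau_k$ needs at least $\delta^{2^{cn}}$ steps to become a polynomial in $k$. We prove an upper bound of the same shape. In terms of the Milnor number, the largest possible number of steps is $2^{\mu^{\Theta(1)}}$. We also disprove the conjecture of Shi, Yau and Zuo on semi-quasihomogeneous singularities.
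\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\OO=\C[[x_1,\ldots,x_n]]$ with $n\geqslant2$, and let $\mm$ be its maximal ideal. Throughout, $f\in\mm^2$ has an isolated critical point, $f_1,\ldots,f_n$ are its partial derivatives, and $J(f)$ is the ideal they generate. The $k$-th Milnor number and the $k$-th Tjurina number of $f$ are
\[
\mu_k=\dim\OO/\mm^kJ(f),\qquad \tau_k=\dim\OO/\bigl(f,\mm^kJ(f)\bigr).
\]
We write $\mu=\mu_0$. The algebras $\OO/(f,\mm^kJ(f))$ determine the singularity \cite{MY,GLS}, and Hu, Yau and Zuo \cite{HYZ} related $\tau_k$ to the deformations that fix an infinitesimal neighborhood of the singular point.

We call $f$ weighted homogeneous of type $(w_1,\ldots,w_n)$, with $w_i>0$, if all its monomials have weight $1$ when $x_i$ has weight $w_i$. For such $f$ the case $k=0$ is classical \cite{MO}.

\begin{thm}[Milnor--Orlik]
If $f$ is weighted homogeneous of type $(w_1,\ldots,w_n)$, then $\tau_0=\mu_0=\prod_{i=1}^n(1/w_i-1)$.
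\end{thm}

The problem of extending this formula to all $k$ was taken up by Hussain, Liu, Yau and Zuo \cite{HLYZ}. Hu, Yau and Zuo \cite{HYZ} expressed the series
\[
\mathbb{A}_f(t)=\sum_{k\geqslant0}\tau_kt^k
\]
through a modified Koszul complex and carried out calculations in three variables. They observed that the weights alone do not determine the answer, and left open how $\tau_k$ behaves for large $k$ in general.

Closed formulas for $\mu_k$ are known for plane curves, by Fern\'andez-P\'erez and Ribeiro (see \cite[\S1]{LYZ}), and for germs with smooth projectivized tangent cone, by Liu, Yau and Zhang \cite{LYZ}. The latter paper also finds the exact index from which the ideals $\mm^kJ(f)$ of those germs are powers of $\mm$. Hu, Yau, Yu and Zuo \cite{HYYZ} determined the minima of $\mu_k$ and $\tau_k$ at fixed multiplicity.

Our first result contains the two closed formulas just mentioned and gives the exact class of germs for which that formula holds. Put
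\[
\Lambda(a)=\dim\OO/\mm^a=\binom{n+a-1}{n}\quad(a\geqslant1),\qquad \Lambda(a)=0\quad(a\leqslant0).
\]
Let $m$ be the multiplicity of $f$ and $f^*$ its homogeneous part of degree $m$. Let $\sigma(f)$ be the dimension of the common zero set of the partial derivatives of $f^*$ in $\mathbb{P}^{n-1}$, with $\sigma(f)=-1$ if this set is empty.

\begin{thmletter}\label{thm:A}
Define integers $E_k$ by
\[
\mu_k=\mu+\sum_{i=1}^n(-1)^{i-1}\binom ni\Lambda\bigl(k-(i-1)(m-1)\bigr)+E_k .
\]
\begin{enumerate}
\item If $\sigma(f)\leqslant0$, then $E_k=0$ for all $k\geqslant0$.
\item If $\sigma(f)\geqslant1$, then $E_k\geqslant0$ for all $k$, and for large $k$ it is a polynomial in $k$ of degree exactly $\sigma(f)$.
\end{enumerate}
If $f$ is weighted homogeneous of type $(w_1,\ldots,w_n)$, then $m=\lceil1/\max w_i\rceil$, and the equality
\[
\tau_k=\prod_{i=1}^n\Bigl(\frac1{w_i}-1\Bigr)-\Lambda(k-1)+\sum_{i=1}^n(-1)^{i-1}\binom ni\Lambda\bigl(k-(i-1)(m-1)\bigr)
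\]
holds for all $k$ if and only if $\sigma(f)\leqslant0$.
\end{thmletter}

To see what happens when $\sigma(f)\geqslant1$, we study the Weierstrass polynomials
\begin{equation}\label{eq:W}
f=x^3+x\,g(z)+G(z),\qquad z=(z_1,\ldots,z_r),\quad n=r+1,
\end{equation}
where $g,G\in S=\C[z]$ are forms of degrees $2\delta$ and $3\delta$, and $\delta\geqslant2$. They have type $(\frac13,\frac1{3\delta},\ldots,\frac1{3\delta})$. Give $x$ degree $\delta$, and define the graded $S$-module
\[
N(f)=(S\oplus Sx)\Big/\sum_{i=1}^rS\cdot\Bigl(\frac{\partial G}{\partial z_i}+x\frac{\partial g}{\partial z_i}\Bigr).
\]

\begin{thmletter}\label{thm:B}
There are explicit integers $U_k(r,\delta)$ such that every polynomial \eqref{eq:W} with an isolated critical point satisfies
\[
\mu_k=U_k(r,\delta)+\sum_{\omega=k+3\delta-1}^{k+4\delta-3}\dim N(f)_\omega\qquad\text{for all }k\geqslant0 .
\]
\end{thmletter}

The form $g$ may be chosen freely, so $N(f)$ can be supported on a very singular projective scheme although $f$ has an isolated critical point. This leads to our principal result.

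The sequence $\mu_k$ is eventually polynomial. Its \emph{stabilization index} $\st(f)$ is the least $k_0\geqslant0$ such that $\mu_k$ agrees with a polynomial for $k\geqslant k_0$. For weighted homogeneous $f$, the sequence $\tau_k$ has the same index by Lemma~\ref{lem:basic}. If the index is positive, the numerator $(1-t)^{n+1}\mathbb{A}_f(t)$ has degree $\st(f)+n$. When $\sigma(f)\leqslant0$, Main Theorem~\ref{thm:A} gives $\st(f)\leqslant(n-1)(m-1)$.

\begin{thmletter}\label{thm:C}
There are absolute constants $c>0$ and $n_0$ with the following property. For all $n\geqslant n_0$ and $\delta\geqslant12$, there are weighted homogeneous polynomials $f,f'$ in $n$ variables, both of type $(\frac13,\frac1{3\delta},\ldots,\frac1{3\delta})$ and with isolated critical points, such that:
\begin{enumerate}
\item for large $k$, the difference $\tau_k(f)-\tau_k(f')$ is a constant, and this constant is at least $\delta^{2^{cn}}$;
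\item $\max\{\st(f),\st(f')\}\geqslant\delta^{2^{cn}}$.
\end{enumerate}
\end{thmletter}

These singularities have multiplicity $3$ and Milnor number only $2(3\delta-1)^{n-1}$. They are fibers of one Whitney equisingular family (Corollary~\ref{cor:Whitney}). The theorem shows that no general formula for $\mathbb{A}_f(t)$ can have a numerator whose degree is bounded by a polynomial in $\mu$. In particular, the formulas of \cite[\S7]{HYZ}, whose exponents are piecewise linear in those of $f$, have no analogue in high dimension. The lower bound has the right order of magnitude.

\begin{thmletter}\label{thm:D}
If $f$ is a polynomial of degree at most $d$, then $\st(f)\leqslant4n\,d^{\,2^{2n+1}}$. For every $f$ we have $\st(f)\leqslant(\mu+1)^{3\mu^2}$. Consequently, there is $c'>0$ such that for all large $M$,
\[
2^{M^{c'}}\leqslant\max\{\st(f):\mu(f)\leqslant M\}\leqslant(M+1)^{3M^2}.
\]
The maximum is taken over all numbers of variables, and the lower bound is achieved by weighted homogeneous polynomials.
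\end{thmletter}

We do not determine the best constants $c$ and $c'$.

The doubly exponential growth comes from the ideals of Mayr and Meyer \cite{MM}, in the form given by Bayer and Stillman \cite{BS}. The difficulty is to pass from an arbitrary ideal to the Jacobian ideal of an isolated singularity. Any encoding produces further terms in the Hilbert function, which we cannot compute and which might cancel the large one.

We avoid them by comparing two fibers of a family $f_\lambda$. The module $N(f_\lambda)$ is made flat over the $\lambda$-line away from one point of $\mathbb{P}^{r-1}$, so the unknown terms agree on the two fibers. At the remaining point we place the socle of a given graded algebra inside the $\lambda$-torsion.

The upper bound is a routine consequence of Dub\'e's bound for Gr\"obner bases \cite{Du}. Related bounds for local rings are due to Srinivas and Trivedi \cite{ST} and to Rossi, Trung and Valla \cite{RTV}. The regularity of Jacobian rings of singular projective hypersurfaces is studied in \cite{BDSS}.

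Finally, Shi, Yau and Zuo \cite[Conjecture 4.65]{SYZ} conjectured that a semi-quasihomogeneous germ has the same $\mu_k$ as its principal part for every $k$. The case of equal weights is proved in \cite{LYZ}. We prove the conjecture when the principal part has $\sigma\leqslant0$, and show that it fails in three variables with $\sigma=1$.

Sections~\ref{sec:Koszul} and~\ref{sec:W} prove Main Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:socle} contains the local construction. Section~\ref{sec:main} proves Main Theorems~\ref{thm:C} and~\ref{thm:D}, and Section~\ref{sec:app} gives the applications to equisingular deformations.

\section{The Koszul Complex and the Tangent Cone}\label{sec:Koszul}

\subsection{Two Basic Identities}

Write $J=J(f)$, and let $e_1,\ldots,e_n$ be the standard basis of $\OO^n$. Both parts of the next lemma are known; see \cite{HLYZ} and \cite[\S3]{HYZ}.

\begin{lem}\label{lem:basic}
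\begin{enumerate}
\item The number $\mu_k-\mu=\dim J/\mm^kJ$ is the dimension of the quotient of $(\OO/\mm^k)^n$ by the submodule generated by the vectors $f_ie_j-f_je_i$. In particular,
\[
0\leqslant\mu_k-\mu\leqslant n\Lambda(k)\leqslant nk^n.
\]
\item If $f$ is weighted homogeneous, then $\tau_k=\mu_k-\Lambda(k-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $f_i$ form a regular sequence, so the given vectors generate their relations. This proves (1).

In (2), Euler's identity gives $f\in\mm J$, which settles $k=0$. For $k\geqslant1$ it gives $\mm^{k-1}\subseteq(\mm^kJ:f)$. The opposite inclusion holds because $\mm^kJ\subseteq\mm^{k+m-1}$ and $f$ has order $m$.
\end{proof}

Since $n\geqslant2$, the function $\Lambda(k-1)$ agrees with the polynomial $(k-1)k\cdots(k+n-2)/n!$ for all $k\geqslant0$. So in (2) the two sequences have the same stabilization index.

\subsection{Proof of Main Theorem \ref{thm:A}}

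Put $q=m-1$ and $\sigma=\sigma(f)$. Let $K$ be the Koszul complex of $f_1,\ldots,f_n$ over $\OO$. It has the subcomplexes
\[
F^kK_i=\mm^{k-(i-1)q}K_i,
\]
where $\mm^a=\OO$ for $a\leqslant0$. We have $F^kK=K$ for $k\leqslant-q$. The quotient $F^kK/F^{k+1}K$ is the part of degree $k+q$ of the graded Koszul complex of the partial derivatives of $f^*$. These generate an ideal of grade $n-\sigma-1$, so that complex has no homology in homological degrees above $\sigma+1$.

Suppose $\sigma\leqslant0$. Then $H_i(K/F^kK)=0$ for $i\geqslant2$. By Lemma~\ref{lem:basic}(1), the sequence
\[
0\to K_n/F^kK_n\to\cdots\to K_1/F^kK_1\to J/\mm^kJ\to0
\]
is exact. Taking dimensions proves (1).

By Lemma~\ref{lem:basic}(1), $\mu_k-\mu$ is the corank of a matrix whose entries depend linearly on a finite jet of $f$. Among germs of order at least $m$, it is therefore smallest for a general one. A general one has $\sigma=-1$, so $E_k\geqslant0$ always.

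For large $k$, an $n$-th finite difference gives $\sum_{i=0}^n(-1)^i\binom ni\Lambda(k+q-iq)=q^n$. Hence
\[
E_k=\dim\bigl(\mm^{k+q}/\mm^kJ\bigr)+q^n-\mu\qquad(k\gg0).
\]
The module $W=\bigoplus_{k\geqslant0}\mm^{k+q}/\mm^kJ$ is finitely generated over $\bigoplus_k\mm^k/\mm^kJ$, a standard graded algebra over the Artinian ring $\OO/J$. Its dimension equals that of
\[
W/\mm W=\bigl(\C[x_1,\ldots,x_n]/J(f^*)\bigr)_{\geqslant q},
\]
which is $\sigma+1$. For $\sigma\geqslant1$ its Hilbert polynomial thus has degree $\sigma$. This proves (2).

Finally, let $f$ be weighted homogeneous, with largest weight $w_1$. Every monomial of $f$ has degree at least $1/w_1$. The $x_1$-axis is not critical, so $f$ contains a monomial $x_1^ax_j$, possibly with $j=1$. Its degree is less than $1/w_1+1$. Thus $m=\lceil1/w_1\rceil$, and the last assertion follows from Lemma~\ref{lem:basic}(2). \qed

\section{Weierstrass Polynomials}\label{sec:W}

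\subsection{The Universal Term}

Let $f$ be as in \eqref{eq:W}. In this section, weight refers to the grading of $S[x]$ in which $z_i$ has weight $1$ and $x$ has weight $\delta$. The derivative $f_x=3x^2+g$ has weight $2\delta$, and each $f_{z_i}$ has weight $3\delta-1$.

\begin{notation}
The Milnor algebra $M(f)=S[x]/J(f)$ has Hilbert series
\[
\sum_\omega h_\omega t^\omega=(1+t^\delta)\Bigl(\frac{1-t^{3\delta-1}}{1-t}\Bigr)^r .
\]
We put
\[
U_k(r,\delta)=\Lambda(k)+\binom{r+k+3\delta-2}{r}+\binom{r+k+2\delta-2}{r}+\sum_{\omega\geqslant k+4\delta-2}h_\omega .
\]
\end{notation}

\subsection{Proof of Main Theorem \ref{thm:B}}

The ideal $\mm^kJ$ is weighted homogeneous, so we may compute its colength in $S[x]$, one weight at a time. Let $P_j$ be the $S$-module of polynomials of degree at most $j$ in $x$, with $P_j=0$ for $j<0$.

A monomial $x^az^\beta$ of weight $w$ has ordinary degree $w-a(\delta-1)$. Fix $\omega$ and put
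\[
j=\Bigl\lfloor\frac{\omega-(3\delta-1)-k}{\delta-1}\Bigr\rfloor .
\]
In weight $\omega$, a coefficient of $f_{z_i}$ has weight $\omega-3\delta+1$. It lies in $\mm^k$ exactly when it lies in $P_j$. A coefficient of $f_x$ has weight larger by $\delta-1$, and it lies in $\mm^k$ exactly when it lies in $P_{j+1}$. So $(S[x]/\mm^kJ)_\omega$ is the part of weight $\omega$ of
\[
Q_j=S[x]\Big/\Bigl(P_{j+1}f_x+\sum_iP_jf_{z_i}\Bigr).
\]
Division by $f_x$ gives $P_{j+3}/P_{j+1}f_x\cong S[x]/(f_x)\cong S\oplus Sx$ for $j\geqslant-2$. Also, $P_j$ maps onto $S[x]/(f_x)$ for $j\geqslant1$. Therefore
\[
Q_j\cong x^{\max\{2,\,j+4\}}S[x]\ \oplus\
\begin{cases}
S\oplus Sx&\text{if }j<0,\\
N(f)&\text{if }j=0,\\
M(f)&\text{if }j>0.
\end{cases}
\]

Now sum over $\omega$. A monomial $x^az^\beta$ of weight $\omega$ with $a\geqslant2$ satisfies $a\geqslant j+4$ exactly when $x^{a-2}z^\beta\notin\mm^k$. So the first summands contribute $\Lambda(k)$.

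The three cases are $\omega\leqslant k+3\delta-2$, then $k+3\delta-1\leqslant\omega\leqslant k+4\delta-3$, and then $\omega\geqslant k+4\delta-2$. They contribute the two binomial coefficients in $U_k$, the sum of the $\dim N(f)_\omega$, and the sum of the $h_\omega$, respectively. \qed

\section{Relative Jacobian Algebras with Large Socle}\label{sec:socle}

\subsection{From Regularity to Socle Dimension}

We use the following weak form of a known theorem.

\begin{thm}[Mayr--Meyer \cite{MM}, Bayer--Stillman \cite{BS}]\label{thm:MM}
There is a positive integer $c_0$ with the following property. For all $s\geqslant1$ and $e\geqslant4$, there is a standard graded $\C$-algebra $R$ with at most $c_0s$ generators and relations of degree at most $e$, such that $\reg R\geqslant(e-2)^{2^s}$.
\end{thm}

Here $\reg$ is the Castelnuovo--Mumford regularity. Fix $s$ and $e$, and put $b=2c_0s$.

\begin{lem}\label{lem:socle}
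There are a space $Q$ of forms of degree $e$ in $\C[Y_1,\ldots,Y_b]$ and an integer $D\geqslant(e-2)^{2^s}\geqslant e$ such that the socle of $\C[Y_1,\ldots,Y_b]/(Q)$ has dimension greater than $D$ in degree $D$.
\end{lem}

\begin{proof}
Start with $R$ from Theorem~\ref{thm:MM}. If $\dim R>0$ and $\ell$ is a general linear form, then $\reg R$ is the larger of $\reg(R/\ell R)$ and the top degree of $H^0_{R_+}(R)$ \cite[Proposition 20.20]{Ei}. If $\dim R=0$, it is the top degree of $R$. So some quotient $R'$ of $R$ by linear forms has a nonzero socle element $\rho$ of degree $D\geqslant\reg R$.

Consider the Segre product $B=\bigoplus_jR'_j\otimes\C[u,v]_j$. It has at most $b$ generators. Its relations are generated by $2\times2$ minors and by lifts of the relations of $R'$ tensored with binary forms of the same degree. So $B=\C[Y_1,\ldots,Y_b]/\mathfrak b$, with $\mathfrak b$ generated in degrees at most $e$. Its socle contains $\rho\otimes\C[u,v]_D$, which has dimension $D+1$.

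Take $Q=\mathfrak b_e$. The ideals $(Q)$ and $\mathfrak b$ agree in degrees at least $e$, which proves the lemma.
\end{proof}

\subsection{An Ideal of Partial Derivatives}

\begin{notation}
Let $P=\C[Y_0,Y_1,\ldots,Y_b]$, with graded pieces $P_j$. Put
\[
I=(Q,\ Y_0P_{e-1})\subseteq P,\qquad H=Y_0Q+Y_0^2P_{e-1}\subseteq P_{e+1}.
\]
The socle of $P/I$ still has dimension greater than $D$.
\end{notation}

\begin{lem}\label{lem:der}
All first derivatives of elements of $H$ lie in $I_e$. If $\xi,\xi'$ are constant vector fields with $\xi Y_0=1$, $\xi'Y_0=0$ and $\xi'\neq0$, then $\xi H+\xi'H=I_e$.
\end{lem}

\begin{proof}
The first claim is the Leibniz rule. For the second, $\xi'(Y_0^2P_{e-1})=Y_0^2P_{e-2}$. Modulo this space, $\xi(Y_0^2v)\equiv2Y_0v$ for $v\in P_{e-1}$. Modulo $Y_0P_{e-1}$, we have $\xi(Y_0v)\equiv v$ for $v\in Q$.
\end{proof}

\subsection{The Local Model}

\begin{notation}\label{not:model}
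Put $a=e+2$, and let $\nu\geqslant b+4$. Choose a basis $\{h_i\}$ of $H$. Since $H\subseteq Y_0P_e$, there are at least $\dim H$ monomials of degree $e$ in $X_4,\ldots,X_{b+4}$. Multiplying distinct ones by $X_1X_2X_3$, we obtain distinct monomials $\varphi_i$ of degree $a+1$, one for each $h_i$. They all divide
\[
\varepsilon=(X_1\cdots X_\nu)^{a-2}.
\]
Define
\[
\Gamma=\sum_{j=1}^\nu X_j^a+\sum_i\varphi_i(X)\,h_i(Y)\ \in\ \widehat\OO=\C[[X_1,\ldots,X_\nu,Y_0,\ldots,Y_b]].
\]
\end{notation}

The next proposition makes almost no assumption on $\lambda$. This is what allows general choices in Section~\ref{sec:main}.

\begin{prop}\label{prop:local}
Let $\lambda\in\widehat\OO$ satisfy $\lambda(0)=0$ and $\frac{\partial\lambda}{\partial Y_b}(0)\neq0$. Let $\mathfrak a$ be the ideal of all $\theta\Gamma$, where $\theta$ runs over the vector fields with $\theta\lambda=0$. Then the socle of $\widehat\OO/\mathfrak a$ has dimension greater than $D$. In particular, so does the kernel of multiplication by $\lambda$.
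\end{prop}

\begin{proof}
The vector fields that kill $\lambda$ are generated by fields
\[
\theta_Z=\frac{\partial}{\partial Z}+\eta_Z\frac{\partial}{\partial Y_b},\qquad \eta_Z\in\widehat\OO,
\]
one for each variable $Z\neq Y_b$. Put $\mathfrak x=(X_1,\ldots,X_\nu)$ and $\mathfrak c=(X_1^{a-1},\ldots,X_\nu^{a-1})$. The $h_i$ and their first derivatives lie in $I$, and $\deg\varphi_i=a+1$. Hence
\begin{equation}\label{eq:gens}
\theta_{X_j}\Gamma\in aX_j^{a-1}+\mathfrak x^aI\widehat\OO,\qquad
\theta_{Y_j}\Gamma=\sum_i\varphi_i\cdot\theta_{Y_j}h_i\in I\widehat\OO .
\end{equation}

\emph{Step 1: $\mathfrak x\varepsilon\subseteq\mathfrak a$.} By \eqref{eq:gens}, a monomial in $X$ of degree $t$ that lies in $\mathfrak c$ also lies in $\mathfrak a+\mathfrak x^{t+1}$. Let $t_0=\deg\varepsilon$. Every monomial of degree $t_0+1$ lies in $\mathfrak c$, so Nakayama's lemma gives $\mathfrak x^{t_0+1}\subseteq\mathfrak a$. It follows as well that every monomial of degree $t_0$ other than $\varepsilon$ lies in $\mathfrak a$, because it lies in $\mathfrak c$.

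\emph{Step 2: $I\varepsilon\subseteq\mathfrak a$.} Multiply $\theta_{Y_j}\Gamma$ by $\varepsilon/\varphi_l$. For $i\neq l$, the monomial $\varphi_i\varepsilon/\varphi_l$ has degree $t_0$ and differs from $\varepsilon$, so it lies in $\mathfrak a$. Hence
\[
\varepsilon\cdot\theta_{Y_j}h_l\in\mathfrak a\qquad\text{for all $l$ and all $j<b$.}
\]
Let $\xi,\xi'$ be the constant parts of $\theta_{Y_0}$ and $\theta_{Y_1}$; recall that $b\geqslant2$. Let $\widehat\mm$ be the maximal ideal of $\widehat\OO$. Modulo $\widehat\mm I$, the elements $\theta_{Y_0}h_l$ and $\theta_{Y_1}h_l$ equal $\xi h_l$ and $\xi'h_l$. By Lemma~\ref{lem:der} and Nakayama's lemma they generate $I\widehat\OO$. This proves Step 2.

\emph{Step 3.} Let $\rho_0,\ldots,\rho_D\in P$ represent independent elements of the socle of $P/I$. By Steps 1 and 2, each $\varepsilon\rho_i$ is killed by all the variables in $\widehat\OO/\mathfrak a$. By \eqref{eq:gens}, this ring maps onto
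\[
\widehat\OO/(\mathfrak c+I\widehat\OO)=\C[X]/\mathfrak c\ \otimes_\C\ \C[[Y]]/I\C[[Y]],
\]
in which the $\varepsilon\rho_i$ are independent.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Construction of the Family}

Given $\delta\geqslant12$ and $n\geqslant4c_0+6$, put
\[
a=\lfloor\delta/2\rfloor,\qquad e=a-2,\qquad s=\Bigl\lfloor\frac{n-6}{4c_0}\Bigr\rfloor,\qquad b=2c_0s,\qquad \nu=n-b-2 .
\]
Then $e\geqslant4$, $s\geqslant1$, $\nu\geqslant b+4$, and $r=n-1=\nu+b+1$. With Notation~\ref{not:model}, the polynomial
\[
\Phi(X,Y,T)=T^{\delta-a}\sum_{j=1}^\nu X_j^a+T^{\delta-2a}\sum_i\varphi_i(X)\,h_i(Y)
\]
is a form of degree $\delta$.

Let $p=(1,0,\ldots,0)\in\C^r$. Let $\mathcal V$ be the vector space of tuples
\[
(u_1,\ldots,u_\nu,\ v_0,\ldots,v_b,\ w,\ G)
\]
of forms in $S$, where $G$ has degree $3\delta$, the other entries are quadrics, and all $u_j$ and $v_j$ vanish at $p$. For a point of $\mathcal V$ and $\lambda\in\C$, put
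\begin{gather*}
\psi_\lambda=(u_1,\ldots,u_\nu,\ v_0,\ldots,v_{b-1},\ v_b+\lambda z_1^2,\ w),\\
g_\lambda=\Phi(\psi_\lambda),\qquad f_\lambda=x^3+x\,g_\lambda+G.
\end{gather*}
Each $f_\lambda$ has the form \eqref{eq:W}. Treating $\lambda$ as a variable of degree $0$, we obtain a graded $S[\lambda]$-module $\mathbf N$ whose fibers are the modules $N(f_\lambda)$. Let $\mathcal N$ be its sheaf on $\mathbb P^{r-1}\times\mathbb A^1$.

In the next three lemmas, the point of $\mathcal V$ is general.

\begin{lem}\label{lem:isolated}
The polynomial $f_\lambda$ has an isolated critical point for $\lambda=0$, and hence for all but finitely many $\lambda$.
\end{lem}

\begin{proof}
Forms of degree $3\delta$ in $z$ have no base point on $\{z\neq0\}$. By Bertini's theorem, $\{f_0=0\}$ is smooth there for general $G$. It meets $\{z=0\}$ only at the origin, and by Euler's identity it contains every critical point. Having an isolated critical point is a Zariski open condition on polynomials of a fixed type.
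\end{proof}

\subsection{Flatness away from One Point}

\begin{lem}\label{lem:flat}
Multiplication by $\lambda$ is injective on $\mathcal N$ over $\mathbb P^{r-1}\setminus\{[p]\}$.
\end{lem}

\begin{proof}
The complement of $[p]$ is covered by the charts $U_i=\{z_i=1\}$ with $i\geqslant2$. Fix one. On $U_i\times\mathcal V\times\mathbb A^1$, let $\widetilde{\mathcal N}$ be the cokernel of the $2\times r$ matrix with rows $\nabla G$ and $\nabla g_\lambda$.

Let $z\in U_i$ and $t\geqslant1$. As $\ell$ runs over the linear forms, the gradient of $z_i^t\ell$ at $z$ runs over all of $\C^r$. These forms vanish at $p$. So the gradients at $z$ of all the entries of a tuple in $\mathcal V$ can be prescribed independently. It follows that
\[
\Theta:U_i\times\mathcal V\times\mathbb A^1\to U_i\times(\C^r)^{n+1}\times\mathbb A^1,\qquad
\Theta=\bigl(z,\ \nabla\psi_\lambda(z),\ \nabla G(z),\ \lambda\bigr),
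\]
is a surjective map of affine bundles over $U_i\times\mathbb A^1$. In particular it is flat.

Each entry $\psi$ of $\psi_\lambda$ satisfies $\psi(z)=\frac12z\cdot\nabla\psi(z)$. By the chain rule, $\nabla g_\lambda(z)$ is therefore a fixed polynomial in $z$ and $\nabla\psi_\lambda(z)$, in which $\lambda$ does not otherwise occur. So $\widetilde{\mathcal N}=\Theta^*\mathcal M$, where $\mathcal M$ is pulled back from $U_i\times(\C^r)^{n+1}$. Multiplication by $\lambda$ is injective on $\mathcal M$. Since $\Theta$ is flat, the sequence
\[
0\to\widetilde{\mathcal N}\xrightarrow{\ \lambda\ }\widetilde{\mathcal N}\to\widetilde{\mathcal N}/\lambda\widetilde{\mathcal N}\to0
\]
is exact. By generic flatness, the last term is flat over a dense open subset of $\mathcal V$. The sequence stays exact on the fiber over any point of that subset.
\end{proof}

\subsection{Torsion at the Remaining Point}

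\begin{lem}\label{lem:torsion}
The kernel of multiplication by $\lambda$ on $\mathcal N$ has finite length $L$, and $L>D$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flat} the kernel is supported at $([p],0)$. So its length is finite and can be computed in the completed stalk.

We have $G(p)\neq0$ and $w(p)\neq0$. The germ $\Sigma$ of $\{G=G(p)\}$ at $p$ is smooth and transverse to the Euler field, so it maps isomorphically to the germ of $\mathbb P^{r-1}$ at $[p]$. Thus the completed stalk of $\mathcal N$ is the cokernel of
\[
\theta\longmapsto(\theta G,\ \theta g_\lambda),
\]
where $\theta$ runs over the vector fields of $\C^r$ along $\Sigma$ with coefficients depending on $\lambda$. The Euler field sends $G$ to a unit, and the fields tangent to $\Sigma$ send $G$ to zero. So the cokernel is isomorphic to
\[
\widehat\OO_{\Sigma\times\mathbb A^1,(p,0)}\big/\bigl(\theta g_\lambda:\ \theta\text{ a vector field on $\Sigma\times\mathbb A^1$ with }\theta\lambda=0\bigr).
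\]

Choose units $\alpha,\gamma$ on $\Sigma$ with $\alpha^a=w^{\delta-a}$ and $\alpha^{a+1}\gamma^{a-1}=w^{\delta-2a}$. Set
\[
X_j=\alpha u_j,\qquad Y_j=\gamma v_j\quad(j<b),\qquad Y_b=\gamma\,(v_b+\lambda z_1^2).
\]
Since $\deg\varphi_i=a+1$ and $\deg h_i=a-1$, we get $g_\lambda=\Gamma(X,Y)$ on $\Sigma\times\mathbb A^1$.

The differentials of $u_1,\ldots,u_\nu,v_0,\ldots,v_{b-1}$ at $p$ are $\nu+b=r-1$ general covectors on $T_p\Sigma$, so they form a basis. Hence $X_1,\ldots,X_\nu,Y_0,\ldots,Y_{b-1},\lambda$ are coordinates at $(p,0)$. In these coordinates $\partial Y_b/\partial\lambda\neq0$ at the point. So $(X,Y)$ is also a coordinate system, and in it $\partial\lambda/\partial Y_b\neq0$ at the origin. Proposition~\ref{prop:local} now gives $L>D$.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:C}}

Each $\mathbf N_\omega$ is a finitely generated $\C[\lambda]$-module, so
\[
\dim N(f_0)_\omega=\operatorname{rank}\mathbf N_\omega+\dim(0:_{\mathbf N_\omega}\lambda).
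\]
By Lemma~\ref{lem:torsion}, the last term equals $L$ for large $\omega$. By generic freeness and Lemma~\ref{lem:isolated}, we can choose $\lambda_1$ such that $f_{\lambda_1}$ has an isolated critical point and $\dim N(f_{\lambda_1})_\omega=\operatorname{rank}\mathbf N_\omega$ for all $\omega$.

Put $f=f_0$ and $f'=f_{\lambda_1}$. Main Theorem~\ref{thm:B} and Lemma~\ref{lem:basic}(2) give
\begin{equation}\label{eq:diff}
\tau_k(f)-\tau_k(f')=\mu_k(f)-\mu_k(f')=(\delta-1)L\qquad(k\gg0).
\end{equation}
For $\delta\geqslant12$ we have $e-2=\lfloor\delta/2\rfloor-4\geqslant\delta^{1/4}$. So $L>D\geqslant\delta^{2^{s-2}}$.

Let $k_0=\max\{\st(f),\st(f')\}$. Both sequences are polynomial for $k\geqslant k_0$, so \eqref{eq:diff} already holds at $k=k_0$. The two Milnor numbers are equal, and Lemma~\ref{lem:basic}(1) gives $(\delta-1)L\leqslant nk_0^n$. Hence
\[
k_0\geqslant(L/n)^{1/n}\geqslant\tfrac12\,\delta^{2^{s-2}/n}.
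\]
Since $s=\lfloor(n-6)/(4c_0)\rfloor$, both assertions follow with $c=1/(5c_0)$ and $n_0$ large, independently of $\delta$. \qed

\subsection{Proof of Main Theorem \ref{thm:D}}

In this proof we also allow $n=1$. Let $f$ be a polynomial of degree at most $d$, where $d\geqslant2$. Let $B$ be the quotient of $\C[[x_1,\ldots,x_n,y_1,\ldots,y_n]]$ by the polynomials
\[
y_iy_j\qquad\text{and}\qquad f_iy_j-f_jy_i ,
\]
which have degree at most $d$. Then $B=\OO\oplus J$, with $J$ an ideal of square zero, and
\[
\dim B/\mm_B^{k+1}=\Lambda(k+1)+\mu_k-\mu .
\]

Homogenize the defining polynomials with one more variable. Order monomials first by degree and then by the exponent of the new variable. By Dub\'e's theorem \cite{Du}, an ideal in $N$ variables generated in degrees at most $d$ has, for any monomial order, a Gr\"obner basis in degrees at most $2(d^2/2+d)^{2^{N-1}}$. For $N=2n+1$ this is at most $D_1=2d^{\,2^{2n+1}}$.

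By Lazard's method \cite[\S1.7]{GP}, dehomogenizing this basis gives a standard basis for a local degree order. So $\dim B/\mm_B^{k+1}$ counts the monomials of degree at most $k$ outside a monomial ideal in $2n$ variables generated in degrees at most $D_1$. Least common multiples of its generators have degree at most $2nD_1$. By inclusion and exclusion, the count is polynomial for $k\geqslant2nD_1$. This is the first bound.

Now let $f$ be arbitrary. If $\mu=1$, then $\mu_k=\Lambda(k+1)$ and $\st(f)=0$. Suppose $\mu\geqslant2$. Let $\OO'=\OO[[y]]$, with maximal ideal $\mm'$. In the decomposition $\OO'=\OO\oplus y\OO'$ we have
\[
\mm'^{\,k}J(f+y^2)=\mm^kJ(f)\oplus y\,\mm'^{\,k}.
\]
So adding a square changes neither $\mu$ nor $\st(f)$. By the splitting lemma we may assume $f\in\mm^3$, and then $\mu\geqslant2^n$. By finite determinacy we may assume that $f$ is a polynomial of degree at most $\mu+1$; see \cite[\S I.2]{GLS} for both reductions. The first bound gives
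\[
\st(f)\leqslant4n(\mu+1)^{2\mu^2}\leqslant(\mu+1)^{3\mu^2}.
\]

For the lower bound, apply Main Theorem~\ref{thm:C} with $\delta=12$ and the largest $n$ such that $2\cdot35^{n-1}\leqslant M$. \qed

\section{Applications: Equisingular Deformations}\label{sec:app}

\subsection{Whitney Equisingular Families}

\begin{cor}\label{cor:Whitney}
The polynomials $f,f'$ constructed for Main Theorem~\ref{thm:C} are fibers of a Whitney equisingular family over a connected base.
\end{cor}

\begin{proof}
Take the family $f_\lambda$ over the cofinite set of $\lambda$ for which the critical point is isolated. A general linear subspace of dimension $i\geqslant1$ is parametrized by $(x,z')\mapsto(x,Az'+xv)$, with $z'\in\C^{i-1}$. On it, $f_\lambda$ equals $f_\lambda(x,Az')$ plus terms of higher weight.

The hypersurface $\{f_\lambda=0\}$ meets $\{z=0\}$ only at the origin. So $f_\lambda(x,Az')$ has an isolated critical point, by Bertini's theorem. Terms of higher weight do not change the Milnor number, so the sectional Milnor numbers are $\mu^{(i)}=2(3\delta-1)^{i-1}$ for every $\lambda$. Their constancy implies the Whitney conditions \cite{Te}.
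\end{proof}

\subsection{The Conjecture of Shi, Yau and Zuo}

A germ $F$ is semi-quasihomogeneous with principal part $f$ if $f$ is weighted homogeneous with an isolated critical point and all terms of $F-f$ have weight greater than $1$. Then $\mu(F)=\mu(f)$. The conjecture \cite[Conjecture 4.65]{SYZ} states that $\mu_k(F)=\mu_k(f)$ for all $k$.

\begin{thm}
The conjecture holds if $\sigma(f)\leqslant0$. It fails for
\[
f=x^3+y^7+z^7,\qquad F=f+xy^5,
\]
where $\sigma(f)=1$, $\mu_6(f)=200$ and $\mu_6(F)=199$.
\end{thm}

\begin{proof}
A monomial of weight greater than $1$ has degree at least $\lceil1/\max w_i\rceil=m$. So $F$ has multiplicity $m$, and $F^*$ is $f^*$ plus terms of higher weight. Weighted scaling degenerates $F^*$ to $f^*$, whence $\sigma(F)\leqslant\sigma(f)$. If $\sigma(f)\leqslant0$, Main Theorem~\ref{thm:A} gives the same sequence for both germs.

In the example, $xy^5$ has weight $22/21$, and $\mu=72$. We apply Lemma~\ref{lem:basic}(1) with $k=6$, using $\Lambda(6)=56$ and $\Lambda(4)=20$.

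Modulo $\mm^6$, the three Koszul relations of $f$ are $3x^2e_2$, $3x^2e_3$ and $0$. They generate a submodule of dimension $2\Lambda(4)=40$. So $\mu_6(f)=72+3\cdot56-40=200$.

Modulo $\mm^6$, the Koszul relations of $F$ are
\[
(3x^2+y^5)e_2-5xy^4e_1,\qquad(3x^2+y^5)e_3,\qquad5xy^4e_3 .
\]
The first two are killed by $\mm^4$ and the third by $\mm$. The multiples of the first two by monomials of degree less than $4$, together with the third, have distinct monomial initial forms. So they are a basis of the submodule, which has dimension $41$. Hence $\mu_6(F)=199$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
D.~Bayer and M.~Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem{BDSS}
L.~Bus\'e, A.~Dimca, H.~Schenck, and G.~Sticlaru, \emph{The Hessian polynomial and the Jacobian ideal of a reduced hypersurface in $\mathbb P^n$}, arXiv:1910.09195.

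\bibitem{Du}
T.~W. Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. \textbf{19} (1990), 750--773.

\bibitem{Ei}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{GLS}
G.-M. Greuel, C.~Lossen, and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem{GP}
G.-M. Greuel and G.~Pfister, \emph{A Singular introduction to commutative algebra}, 2nd ed., Springer, 2008.

\bibitem{HYYZ}
C.~Hu, S.~S.-T. Yau, L.~Yu, and H.~Zuo, \emph{Sharp minima of higher Milnor and Tjurina numbers of isolated singularities}, arXiv:2611.12289.

\bibitem{HYZ}
C.~Hu, S.~S.-T. Yau, and H.~Zuo, \emph{On the $k$-th Tjurina number of weighted homogeneous singularities}, arXiv:2409.09384.

\bibitem{HLYZ}
N.~Hussain, Z.~Liu, S.~S.-T. Yau, and H.~Zuo, \emph{$k$-th Milnor numbers and $k$-th Tjurina numbers of weighted homogeneous singularities}, Geom. Dedicata \textbf{217} (2023), no.~2, 34.

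\bibitem{LYZ}
Z.~Liu, S.~S.-T. Yau, and M.~Zhang, \emph{Jacobian layers and higher Milnor sequences: rigidity, stabilization, and log-concavity}, arXiv:2610.32523.

\bibitem{MY}
J.~N. Mather and S.~S.-T. Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. \textbf{69} (1982), 243--251.

\bibitem{MM}
E.~W. Mayr and A.~R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{MO}
J.~Milnor and P.~Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

\bibitem{RTV}
M.~E. Rossi, N.~V. Trung, and G.~Valla, \emph{Castelnuovo--Mumford regularity and extended degree}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1773--1786.

\bibitem{SYZ}
Q.~Shi, S.~S.-T. Yau, and H.~Zuo, \emph{On $T$-maps and ideals of antiderivatives of hypersurface singularities}, Izv. Math. \textbf{88} (2024).

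\bibitem{ST}
V.~Srinivas and V.~Trivedi, \emph{On the Hilbert function of a Cohen--Macaulay local ring}, J. Algebraic Geom. \textbf{6} (1997), 733--751.

\bibitem{Te}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\end{thebibliography}

\end{document}
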